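\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vw}{{\bf w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oPhi}{\bar\Phi}
\newcommand{\oP}{\bar P}
\newcommand{\oS}{\bar S}
\newcommand{\oR}{\bar R}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short existence proof for a diffuse interface model\\
of multispecies tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

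\begin{abstract}
We give a short proof of the existence theorem of Dai, Feireisl, Rocca, Schimperna and Schonbek for a tumor growth model. The model couples a Cahn-Hilliard equation with singular potential to a Darcy law with mass source, a transport equation and a quasi-static nutrient equation. Each step of our time discretization consists of one minimization and of linear elliptic problems, and a single limit yields the solution. We need no fixed point argument and no regularization of the potential. The original statement includes an $L^2(0,T;H^1_0)$ bound for the pressure. We prove it for every potential that is finite on $[0,1]$ and for the usual unbounded ones, and we show that it is false for certain other unbounded potentials. All remaining assertions are proved under the original hypotheses.
\end{abstract}

\noindent{\bf Key words:} tumor growth, Cahn-Hilliard-Darcy system, singular potential, transport equation, minimizing movements, weak solutions.
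\vskip2mm
\noindent{\bf AMS (MOS) Subject Classification:} 35D30, 35K35, 35A15, 35Q92, 92C17.

\section{Introduction}

Continuum models of tumor growth treat a tissue as a mixture of several populations of cells. In the diffuse interface approach, tumor and host are separated by a thin layer shaped by adhesion, which leads to equations of Cahn-Hilliard type. We consider the multispecies model of \cite{cwsl} (cf.\ also \cite{wlfc}), in the form studied by Dai, Feireisl, Rocca, Schimperna and Schonbek \cite{dfrss}. Its unknowns are:
\begin{itemize}
\item $\Phi$ and $P$: {\em the volume fractions of all tumor cells and of the proliferating ones};
\item $\mu$: {\em the chemical potential};
\item $\vu$ and $\Pi$: {\em the velocity and the pressure};
\item $n$: {\em the concentration of nutrient}.
\end{itemize}
In $\Omega_T=(0,T)\times\Omega$, with $\Omega\subset\RR^3$, they obey
\begin{gather}
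\partial_t\Phi+\Div(\Phi\vu)-\Delta\mu=\Phi S_T,\qquad \mu=-\Delta\Phi+\cF'(\Phi),\label{e1}\\
\vu=-\nabla\Pi+\mu\nabla\Phi,\qquad \Div\vu=S_T,\label{e2}\\
\partial_tP+\Div(P\vu)=R,\label{e3}\\
-\Delta n+nP=a(\Phi)(n_c-n).\label{e4}
\end{gather}
The sources are
\begin{gather*}
S_T=nP-\lambda_3(\Phi-P),\qquad S_D=d(n)P-\lambda_3(\Phi-P),\\
R=\Phi(S_T-S_D)=\Phi P\,(n-d(n)),
\end{gather*}
where $d(n)=\lambda_1+\lambda_2H(n_N-n)$ is the death rate and $a(\Phi)=\nu_1(1-Q(\Phi))+\nu_2Q(\Phi)$ is the rate of supply by the capillaries. With $\nu$ the outer normal, the boundary and initial conditions read
\begin{gather}
\mu=\Pi=0,\quad n=1,\quad \nabla\Phi\cdot\nu=0,\quad P\vu\cdot\nu\ge0\quad\text{on }(0,T)\times\partial\Omega,\label{e5}\\
\Phi(0)=\Phi_0,\qquad P(0)=P_0.\label{e6}
\end{gather}

The main theorem of \cite{dfrss} asserts that this problem has a global weak solution. Its proof regularizes both evolution equations. It then solves the regularized system locally in time by two nested Schauder arguments, which need uniqueness results and a parabolic bootstrap, and continues the solution up to time $T$. We know of no other proof for this system. Related Cahn-Hilliard-Darcy systems, without the transport equation, have been treated by Galerkin or fixed point methods after smoothing the potential \cite{flrs,sch} (cf.\ also \cite{gl,ggw}), as limits of Brinkman systems \cite{ks}, and by time discretization \cite{hww,gopw}.

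Our proof discretizes time and rests on two observations. First, after $\Phi$ is frozen in the convective term and in Darcy's law, the velocity is an affine function of $\mu$. Eliminating it only adds a nonnegative symmetric operator to $-\Delta$. The Cahn-Hilliard-Darcy step is thus a minimization problem, and comparison with the previous state gives the energy estimate without Gr\"onwall's lemma. Second, the sources can be taken fully explicit without losing the bounds $0\le P\le1$. Hence the equations are solved one after the other, with no iteration.

Several ingredients are known. Minimizing movements are a classical tool for Cahn-Hilliard equations (see, e.g., \cite{gk}), and the reduction of a semi-implicit Cahn-Hilliard-Hele-Shaw step to a minimization goes back to Wise's numerical scheme \cite{wise}. The modified pressure $\Pi-\mu\Phi$ is used in \cite{gl}. Our Robin condition for the viscous transport equation comes from compressible flows with inflow \cite{cjn}. The use of the convex chain rule follows \cite{aw}. From \cite{dfrss} we take the vanishing viscosity for $P$, the $L^6$ estimate of the potential, and the idea of pairing an $L^1(0,T;H^1)$ bound for $\vu$ with compactness of $P$ in a negative norm. No result of these papers is assumed.

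Two properties stated in \cite{dfrss} need arguments that are not given there. One is the continuity of $\Phi$ in $H^1$, which we prove. The other is $\Pi\in L^2(0,T;H^1_0)$. The estimate of $\mu\nabla\Phi$ in \cite[Subsec.~3.4]{dfrss} yields only the time exponent $4/3$. For related systems, later papers obtain $L^{8/5}(0,T;H^1)$ \cite{gl} or $L^2(0,T;W^{1,3/2}_0)$ \cite{sch}. We prove the exponent $2$ under a mild condition, which is automatic when the potential is finite on $[0,1]$. This is our only departure from the printed statement, and some departure is unavoidable: for a suitable unbounded potential, no solution has this property.

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{M} contains the hypotheses and the statements. In Section~\ref{B} we write down the discrete problem and estimate its solutions, and in Section~\ref{SS} we let the time step go to zero. The discrete problem is solved in Section~\ref{A}, which completes the existence proof. Section~\ref{X} gives the counterexample and is not used elsewhere.

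\section{Assumptions and main results}\label{M}

\subsection{Singular potential and initial data}\label{ass}

The hypotheses are those of \cite{dfrss}. The domain $\Omega\subset\RR^3$ is bounded and smooth. The potential is $\cF=\cC+\cB$, where $\cB\in C^2(\RR)$, and $\cC:\RR\to[0,\infty]$ is convex, lower semicontinuous and infinite outside $[0,1]$. Moreover,
\begin{equation}\label{beta}
\cC\in C^1(0,1),\qquad \beta:=\cC',\qquad \beta(0^+)=-\infty,\qquad \beta(1^-)=+\infty.
\end{equation}
(The first limit is printed in \cite{dfrss} without the minus sign, which convexity forces.) The functions $Q,H$ belong to $C^1(\RR)$, and
\[
\lambda_1,\lambda_2,\lambda_3\ge0,\qquad H\ge0,\qquad a\ge0,\qquad 0<n_c<1.
\]
The initial data satisfy
\[
\Phi_0\in H^1(\Omega),\qquad \cC(\Phi_0)\in L^1(\Omega),\qquad P_0\in L^2(\Omega),\qquad 0\le\Phi_0,P_0\le1.
\]

We omit $\Omega$ from the names of function spaces. The norm of $L^p$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. The space $H^1_0$ carries the norm $\|\nabla\cdot\|$, and $\|\cdot\|_{-1}$ is the dual norm on $H^{-1}$. The energy
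\[
E(\Psi)=\io\Big(\frac12|\nabla\Psi|^2+\cF(\Psi)\Big),\qquad \Psi\in H^1,
\]
is bounded below, and is finite only if $0\le\Psi\le1$. Its sublevel sets are bounded in $H^1$. They are weakly closed by Rellich's theorem and Fatou's lemma.

\subsection{Main result}

We call $(\Phi,\mu,\vu,\Pi,P,n)$ a {\em weak solution} of (\ref{e1}--\ref{e6}) if
\begin{itemize}
\item[\bf(i)] $0\le\Phi,P,n\le1$ a.e.\ in $\Omega_T$, and
\begin{gather*}
\Phi\in C^0([0,T];H^1)\cap L^2(0,T;W^{2,6}),\qquad \cC(\Phi)\in L^\infty(0,T;L^1),\\
\mu\in L^2(0,T;H^1_0),\qquad \Pi\in L^{3/2}(0,T;H^1_0),\qquad n\in L^2(0,T;H^2),\\
\vu\in L^2(\Omega_T;\RR^3),\qquad \Div\vu,\ P\in L^\infty(\Omega_T);
\end{gather*}
\item[\bf(ii)] the second equation in \eqref{e1} and equations \eqref{e2}, \eqref{e4} hold a.e.\ in $\Omega_T$ (in particular $0<\Phi<1$ a.e.), with $\nabla\Phi\cdot\nu=0$ and $n=1$ on $\partial\Omega$. Furthermore,
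\begin{equation}\label{wf1}
\int_{\Omega_T}\big[\Phi\,\partial_t\varphi+\Phi\vu\cdot\nabla\varphi+\mu\Delta\varphi+\Phi S_T\varphi\big]=-\io\Phi_0\,\varphi(0)
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\Omega)$, and
\begin{equation}\label{wf2}
\int_{\Omega_T}\big[P\,\partial_t\varphi+P\vu\cdot\nabla\varphi+R\varphi\big]\ge-\io P_0\,\varphi(0)
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ that are nonnegative on $\partial\Omega$.
\end{itemize}
A solution in the sense of \cite[Theorem~2.1]{dfrss} is exactly a weak solution with
\begin{equation}\label{Pi2}
\Pi\in L^2(0,T;H^1_0).
\end{equation}

\begin{Theorem}\label{main}
Let $T>0$ and let the hypotheses of Subsection~\ref{ass} hold.
\begin{itemize}
\item[\rm(a)] Problem {\rm(\ref{e1}--\ref{e6})} has a weak solution.
\item[\rm(b)] Every weak solution satisfies \eqref{Pi2} if $\cC$ is finite on $[0,1]$. More generally, this holds whenever the intervals $J_s=\{\sigma\in(0,1): s\le\beta(\sigma)<s+1\}$ satisfy
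\begin{equation}\label{K}
K:=\sup_{s\in\RR}|s|\,|J_s|<\infty.
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
Only large $|s|$ matter in \eqref{K}, and $(|s|-1)|J_s|\le\int_{J_s}|\beta|$. This integral is at most $\cC(0)+\cC(1)$. So \eqref{K} holds when $\cC$ is finite on $[0,1]$, as the logarithmic potential is. The integral is also bounded if $\beta$ is $C^1$ with $|\beta|\le c\beta'$ near the endpoints, because $\int_{J_s}\beta'\le1$. This covers singularities of $\cC$ such as $-\log(1-\sigma)$, $(1-\sigma)^{-p}$ and $e^{1/(1-\sigma)}$.
\end{Remark}

Condition \eqref{K} cannot simply be dropped.

\begin{Theorem}\label{counter}
For any $\Omega$ and $T$, there are a potential, coefficients and initial data as in Subsection~\ref{ass} for which no weak solution satisfies \eqref{Pi2}.
\end{Theorem}

\section{A priori bounds}\label{B}

In Sections~\ref{B}--\ref{A}, the letter $c$ denotes constants that depend only on the data and on $T$.

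\subsection{Bounds for $n$}

\begin{Lemma}\label{nut}
Let $P,\Phi:\Omega\to[0,1]$ be measurable. Then \eqref{e4} has a unique solution $n=\cN(P,\Phi)\in1+H^1_0$, and it satisfies $0\le n\le1$ and $\|n\|_{H^2}\le c$. If functions $P_j,\Phi_j$ with values in $[0,1]$ satisfy $P_j\to P$ weakly and $\Phi_j\to\Phi$ strongly in $L^2$, then $\cN(P_j,\Phi_j)\to\cN(P,\Phi)$ uniformly.
\end{Lemma}

\begin{proof}
Since $P+a(\Phi)\ge0$, the Lax-Milgram lemma applies. Testing with $n^-$ and $(n-1)^+$ gives $0\le n\le1$. Hence $|\Delta n|\le c$ and $\|n\|_{H^2}\le c$. Every subsequence of $\cN(P_j,\Phi_j)$ thus has a further subsequence converging weakly in $H^2$ and uniformly. Its limit solves \eqref{e4}, so it equals $\cN(P,\Phi)$.
\end{proof}

\subsection{The discrete problem}

Let $\tau=T/N\le1$, $N\in\mathbb N$, be so small that
\begin{equation}\label{tau}
\tau\lambda_3\le1,\qquad \tau\max_{[0,1]}d\le1.
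\end{equation}
Given the old state $(\oPhi,\oP)$, put $\bar n=\cN(\oP,\oPhi)$. Let $\oS$, $\oR$ be the values of $S_T$, $R$ at $(\bar n,\oP,\oPhi)$, so that $|\oS|+|\oR|\le c$. The new state is determined by
\begin{gather}
\frac{\Phi-\oPhi}\tau+\Div(\oPhi\vu)-\Delta\mu=\oPhi\oS,\label{d1}\\
\mu=-\Delta\Phi+\cF'(\Phi),\qquad \nabla\Phi\cdot\nu|_{\partial\Omega}=0,\label{d2}\\
\vu=-\nabla q-\oPhi\nabla\mu,\qquad \Div\vu=\oS,\label{d3}
\end{gather}
and, for all $\psi\in H^1$,
\begin{equation}\label{d4}
\io\Big[\frac{P-\oP}\tau\,\psi+(\tau\nabla P-P\vu)\cdot\nabla\psi\Big]+\ib(\vu\cdot\nu)^+P\psi=\io\oR\psi.
\end{equation}
Here $q$ stands for $\Pi-\mu\oPhi$. The next statement is proved in Section~\ref{A}.

\begin{Proposition}\label{step}
Let $\oPhi\in W^{2,6}$ with $E(\oPhi)<\infty$, and let $0\le\oP\le1$. Then {\rm(\ref{d1}--\ref{d4})} has a solution with $\Phi\in W^{2,6}$, $\mu,q\in H^1_0$ and $\vu,P\in H^1$. It satisfies $0<\min\Phi\le\max\Phi<1$, $0\le P\le1$, and
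\begin{align}
E(\Phi)+\frac\tau2\|\nabla\mu\|^2&\le E(\oPhi)+c\tau,\label{en}\\
\|P\|^2+2\tau^2\|\nabla P\|^2&\le\|\oP\|^2+c\tau.\label{enP}
\end{align}
\end{Proposition}

We start from $P^0=P_0$ and $\Phi^0=(I-\sqrt\tau\Delta)^{-1}\Phi_0$, with the Neumann Laplacian. This resolvent preserves order, constants and integrals. So $0\le\Phi^0\le1$, and $\io\cC(\Phi^0)\le\io\cC(\Phi_0)$ by Jensen's inequality. Also $\|\nabla\Phi^0\|\le\|\nabla\Phi_0\|$ and $|\Delta\Phi^0|\le\tau^{-1/2}$. Thus
\begin{equation}\label{init}
E(\Phi^0)+\tau\|\Phi^0\|_{W^{2,6}}^2\le c,\qquad \Phi^0\to\Phi_0\ \text{ in }L^2\text{ as }\tau\to0.
\end{equation}
We apply Proposition~\ref{step} $N$ times. On $((k-1)\tau,k\tau]$, we denote by $\Phi_\tau$, $\oPhi_\tau$, $\mu_\tau$, $\oS_\tau,\dots$ the functions occurring in the $k$-th step. The continuous, piecewise affine interpolants of the states are $\hat\Phi_\tau$ and $\hat P_\tau$. Summing \eqref{en} and \eqref{enP} gives
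\begin{equation}\label{b1}
\sup_t\big(E(\Phi_\tau)+E(\oPhi_\tau)\big)+\int_0^T\big(\|\nabla\mu_\tau\|^2+\tau\|\nabla P_\tau\|^2\big)\le c.
\end{equation}

\subsection{Estimates for the Cahn-Hilliard equation}

Write \eqref{d2} as $-\Delta\Phi+\beta(\Phi)=g$, with $g=\mu-\cB'(\Phi)$. We have $-\io h(\Phi)\Delta\Phi\ge0$ for every smooth nondecreasing $h$. By uniform approximation on the range of $\Phi$, this also holds for $h=\beta^5$. Testing with $\beta(\Phi)^5$ therefore gives $\|\beta(\Phi)\|_6\le\|g\|_6\le c(1+\|\nabla\mu\|)$. By elliptic regularity, \eqref{b1} and \eqref{init},
\begin{equation}\label{b2}
\int_0^T\big(\|\beta(\Phi_\tau)\|_6^2+\|\Phi_\tau\|_{W^{2,6}}^2+\|\oPhi_\tau\|_{W^{2,6}}^2\big)\le c.
\end{equation}

\subsection{Estimates on $\vu$ and on the time derivatives}

Testing $\Div\vu=\oS$ with $q$ gives $\|\nabla q\|+\|\vu\|\le c(1+\|\nabla\mu\|)$. Next, $\Pi=q+\mu\oPhi\in H^1_0$ satisfies $\vu=\mu\nabla\oPhi-\nabla\Pi$, so $\Delta\Pi=\Div(\mu\nabla\oPhi)-\oS$. By $H^2$ regularity for this Dirichlet problem and the embedding $W^{2,6}\subset W^{1,\infty}$,
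\begin{equation}\label{uH1}
\|\vu\|_{H^1}\le c\big(1+\|\mu\nabla\oPhi\|_{H^1}\big)\le c\big(1+\|\nabla\mu\|\,\|\oPhi\|_{W^{2,6}}\big).
\end{equation}
Consequently,
\begin{equation}\label{b3}
\int_0^T\big(\|\nabla q_\tau\|^2+\|\vu_\tau\|^2+\|\vu_\tau\|_{H^1}\big)\le c.
\end{equation}
Equations \eqref{d1} and \eqref{d4}, with test functions in $H^1_0$, now show that
\begin{equation}\label{b4}
\int_0^T\big(\|\partial_t\hat\Phi_\tau\|_{-1}^2+\|\partial_t\hat P_\tau\|_{-1}^2\big)\le c.
\end{equation}

\section{Weak sequential stability}\label{SS}

We let $\tau\to0$, passing to subsequences without relabeling. We shall use Ehrling's inequality: for each $\ep>0$ there is $c_\ep$ such that
\begin{equation}\label{ehr}
\|v\|^2\le\ep\|\nabla v\|^2+c_\ep\|v\|_{-1}^2\qquad\text{for all }v\in H^1.
\end{equation}

\subsection{Compactness}

By \eqref{b4}, $\hat\Phi_\tau$ and $\hat P_\tau$ are uniformly $\frac12$-H\"older continuous in $H^{-1}$. They take values in the set $\{v: 0\le v\le1\}$, which is compact in $H^{-1}$. By the Arzel\`a-Ascoli theorem they converge in $C^0([0,T];H^{-1})$ to functions $\Phi,P$ with values in $[0,1]$. The piecewise constant interpolants differ from them by at most $c\sqrt\tau$ in $H^{-1}$, so they have the same uniform limits.

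By \eqref{b1} we have $\sup_tE(\Phi(t))\le c$, and \eqref{ehr} gives
\begin{equation}\label{c1}
\sup_t\big(\|\Phi_\tau-\Phi\|+\|\oPhi_\tau-\Phi\|\big)\to0.
\end{equation}
A bounded sequence in $L^2$ that tends to $0$ in $H^{-1}$ tends to $0$ weakly in $L^2$, hence strongly in $(H^1)'$. Apply this to $(P_\tau-P)(t_\tau)$, with arbitrary times $t_\tau$. We obtain
\begin{equation}\label{c2}
\sup_t\|P_\tau-P\|_{(H^1)'}\to0.
\end{equation}
Likewise $\oP_\tau(t)\to P(t)$ weakly in $L^2$ for every $t$. By Lemma~\ref{nut},
\[
\bar n_\tau(t)\to n(t):=\cN(P(t),\Phi(t))\quad\text{uniformly in }\Omega,\text{ for every }t.
\]
So $n\in L^\infty(0,T;H^2)$ solves \eqref{e4}, with $0\le n\le1$ and $n=1$ on $\partial\Omega$. The sources are affine in $P$, with coefficients that are continuous in $(n,\Phi)$. Therefore $\oS_\tau\to S_T$ and $\oR_\tau\to R$ weakly-$*$ in $L^\infty(\Omega_T)$. Finally, we may assume that $\Phi_\tau\to\Phi$ a.e.\ and weakly in $L^2(0,T;W^{2,6})$, that $\mu_\tau\to\mu$ and $q_\tau\to q$ weakly in $L^2(0,T;H^1_0)$, and that $\vu_\tau\to\vu$ weakly in $L^2(\Omega_T;\RR^3)$.

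\subsection{Passage to the limit}

Every product in \eqref{d1} and \eqref{d3} contains the strongly convergent factor $\oPhi_\tau$. Using \eqref{init}, we obtain \eqref{wf1} and
\[
\vu=-\nabla q-\Phi\nabla\mu,\qquad \Div\vu=S_T.
\]
Put $\Pi=q+\mu\Phi$. Then $\Pi(t)\in H^1_0$ for a.e.\ $t$, and \eqref{e2} holds. Moreover $\Pi\in L^{3/2}(0,T;H^1_0)$, because
\[
\|\mu\nabla\Phi\|\le\|\mu\|_6\,\|\nabla\Phi\|^{2/3}\,\|\nabla\Phi\|_\infty^{1/3}.
\]

By \eqref{beta}, \eqref{b2} and Fatou's lemma, $0<\Phi<1$ a.e. Hence $\beta(\Phi_\tau)\to\beta(\Phi)$ a.e., and so weakly in $L^2(\Omega_T)$. Thus \eqref{d2} passes to the limit, together with its boundary condition.

Now let $\varphi$ be as in \eqref{wf2}, and take $\psi=\varphi(t)$ in \eqref{d4}. The boundary term is nonnegative, so integration in time gives
\[
\int_{\Omega_T}\big[\hat P_\tau\,\partial_t\varphi+(P_\tau\vu_\tau-\tau\nabla P_\tau)\cdot\nabla\varphi+\oR_\tau\varphi\big]\ge-\io P_0\,\varphi(0).
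\]
Here $\tau\nabla P_\tau\to0$ in $L^2(\Omega_T)$ by \eqref{b1}. By \eqref{b3} and \eqref{c2},
\[
\Big|\int_{\Omega_T}(P_\tau-P)\,\vu_\tau\cdot\nabla\varphi\Big|\le\sup_t\|P_\tau-P\|_{(H^1)'}\int_0^T\|\vu_\tau\cdot\nabla\varphi\|_{H^1}\to0.
\]
This proves \eqref{wf2}.

\subsection{Continuity in time}

We recall the chain rule \cite[Lemme~3.3]{brezis}. Let $G$ be proper, convex and lower semicontinuous on a Hilbert space $X$. Let $v\in H^1(0,T;X)$ and $\xi\in L^2(0,T;X)$, with $\xi(t)\in\partial G(v(t))$ for a.e.\ $t$. Then $G(v)$ is absolutely continuous on $[0,T]$, with derivative $(\xi,v')_X$.

\begin{Lemma}\label{chain}
Let $\Phi\in H^1(0,T;H^{-1})\cap L^2(0,T;H^2)$ and $\mu\in L^2(0,T;H^1_0)$ satisfy \eqref{d2} and $E(\Phi)\le c$ for a.e.\ $t$. Then $E(\Phi)$ is absolutely continuous on $[0,T]$, with derivative $\langle\partial_t\Phi,\mu\rangle$, and $\Phi\in C^0([0,T];H^1)$.
\end{Lemma}

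\begin{proof}
Let $L=\max_{[0,1]}|\cB''|$. By \eqref{ehr}, there is $\Lambda>0$ such that the quadratic form $\|\nabla v\|^2+\Lambda\|v\|_{-1}^2-L\|v\|^2$ is nonnegative on $H^1$. The function $\cF(\sigma)+L\sigma^2/2$ is convex. Hence $G=E+\frac\Lambda2\|\cdot\|_{-1}^2$, extended by $\infty$ outside $H^1$, is convex on $X=H^{-1}$. It is lower semicontinuous, since the sublevel sets of $E$ are weakly compact in $H^1$. For a.e.\ $t$ and all $v\in H^1$, \eqref{d2} gives
\[
E(\Phi+v)-E(\Phi)\ge\io\mu v+\frac12\|\nabla v\|^2-\frac L2\|v\|^2\ge\io\mu v-\frac\Lambda2\|v\|_{-1}^2.
\]
This says that $-\Delta\mu+\Lambda\Phi\in\partial G(\Phi)$, and the chain rule yields the first claim.

Being bounded in $H^1$ and continuous in $H^{-1}$, $\Phi$ is weakly continuous in $H^1$ and continuous in $L^2$. By Fatou's lemma, $\frac12\|\nabla\Phi\|^2=E(\Phi)-\io\cF(\Phi)$ is upper semicontinuous in $t$. So the weak continuity is strong.
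\end{proof}

The lemma applies to our limit by \eqref{b4}. This proves Theorem~\ref{main}(a), given Proposition~\ref{step}.

\subsection{Estimate on the pressure}

We prove Theorem~\ref{main}(b). Since $\nabla\Pi=\mu\nabla\Phi-\vu$, it suffices to show that $g\nabla\Phi\in L^2(\Omega_T;\RR^3)$, where $g=\mu-\cB'(\Phi)\in L^2(0,T;H^1)$. Define
\[
\gamma(s)=\min\{\sigma\in(0,1):\beta(\sigma)=s\},\qquad \theta(s)=\int_s^{s+1}\gamma.
\]
The function $\gamma$ is increasing, and $\gamma(s+1)-\gamma(s)=|J_s|$. So $\theta$ is Lipschitz, $0\le\theta\le1$, and \eqref{K} gives
\[
|s|\,|\theta(s)-\gamma(s)|\le K,\qquad |s\,\theta'(s)|\le K.
\]
Fix a time at which $g\in H^1$, $\Phi\in W^{2,6}$ and \eqref{d2} holds. Since $-\Delta\Phi=\beta(\gamma(g))-\beta(\Phi)$, monotonicity gives $-(\Phi-\gamma(g))\Delta\Phi\le0$. The function $\psi=g^2(\Phi-\theta(g))\in W^{1,3/2}$ therefore satisfies
\[
-\psi\,\Delta\Phi\le K|g|\,|\Delta\Phi|,\qquad |\nabla\psi-g^2\nabla\Phi|\le(2+K)|g|\,|\nabla g|.
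\]
Inserting these bounds in $\io\nabla\Phi\cdot\nabla\psi=-\io\psi\,\Delta\Phi$, we find
\[
\|g\nabla\Phi\|^2\le K\|g\|\,\|\Delta\Phi\|+(2+K)\|g\nabla\Phi\|\,\|\nabla g\|.
\]
Hence $\|g\nabla\Phi\|^2\le2K\|g\|\,\|\Delta\Phi\|+(2+K)^2\|\nabla g\|^2$, which is integrable in time. \qed

\section{Approximation scheme}\label{A}

It remains to prove Proposition~\ref{step}. We first solve (\ref{d1}--\ref{d3}), which do not involve $P$, and then \eqref{d4}.

\subsection{The Cahn-Hilliard-Darcy step}

Let $\PP$ be the orthogonal projection of $L^2(\Omega;\RR^3)$ onto $(\nabla H^1_0)^\perp$, the space of divergence-free fields. Let $\vw=\nabla z$, where $z\in H^1_0$ solves $\Delta z=\oS$. For any $\mu\in H^1_0$, the field
\begin{equation}\label{u}
\vu=\vw-\PP(\oPhi\nabla\mu)
\end{equation}
satisfies \eqref{d3} with some $q\in H^1_0$. With this $\vu$, equation \eqref{d1} becomes
\begin{equation}\label{red}
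\frac{\Phi-\oPhi}\tau+A\mu=f,\qquad f:=\oPhi\oS-\Div(\oPhi\vw),
\end{equation}
where $\|f\|_{-1}\le c$ and $A:H^1_0\to H^{-1}$ is given by
\[
\langle A\mu,\psi\rangle=\io\big[\nabla\mu\cdot\nabla\psi+\PP(\oPhi\nabla\mu)\cdot\PP(\oPhi\nabla\psi)\big].
\]
The operator $A$ is bounded and symmetric, and $\langle A\psi,\psi\rangle\ge\|\nabla\psi\|^2$. Thus it is invertible, and $|h|_A^2:=\langle h,A^{-1}h\rangle\le\|h\|_{-1}^2$ defines a Hilbert norm on $H^{-1}$. By the direct method, the functional
\[
\mathcal J(\Psi)=E(\Psi)+\frac\tau2\,\Big|f-\frac{\Psi-\oPhi}\tau\Big|_A^2
\]
has a minimizer $\Phi\in H^1$. Define $\mu$ by \eqref{red} and $\vu$ by \eqref{u}. Then \eqref{d1} and \eqref{d3} hold. The inequality $\mathcal J(\Phi)\le\mathcal J(\oPhi)$ reads
\[
E(\Phi)+\frac\tau2\langle A\mu,\mu\rangle\le E(\oPhi)+\frac\tau2|f|_A^2,
\]
and this implies \eqref{en}. The derivation of \eqref{uH1} used only \eqref{d3}, so $\vu\in H^1$.

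We turn to \eqref{d2}. By \eqref{d1}, $\Delta\mu=(\Phi-\oPhi)/\tau+\vu\cdot\nabla\oPhi\in L^2$. Hence $\mu\in H^2$, and $g=\mu-\cB'(\Phi)$ is bounded. For $\Psi$ of finite energy, compare $\Phi$ with $\Phi+s(\Psi-\Phi)$ in $\mathcal J$. Use convexity for the gradient term and for $\cC$, differentiate the other terms, and let $s\searrow0$. This shows that $\Phi$ also minimizes
\[
\Psi\mapsto\io\Big(\frac12|\nabla\Psi|^2+\cC(\Psi)-g\Psi\Big).
\]
By \eqref{beta}, there is $\kappa\in(0,\frac12)$ with $\beta(\kappa)<-\|g\|_\infty$ and $\beta(1-\kappa)>\|g\|_\infty$. Truncating $\Phi$ to $[\kappa,1-\kappa]$ does not increase $|\nabla\Phi|$, and it strictly lowers $\cC(\Phi)-g\Phi$ wherever it changes $\Phi$. So $\kappa\le\Phi\le1-\kappa$. All small smooth variations are now admissible, and they give $-\Delta\Phi=g-\beta(\Phi)\in L^\infty$ with the Neumann condition. Thus $\Phi\in W^{2,6}$ and \eqref{d2} holds.

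\subsection{The transport step}

Equation \eqref{d4} reads $b(P,\psi)=\io h\psi$, where $h=\oP+\tau\oR$ and
\[
b(P,\psi)=\io\big[P\psi+\tau(\tau\nabla P-P\vu)\cdot\nabla\psi\big]+\tau\ib(\vu\cdot\nu)^+P\psi.
\]
The form $b$ is continuous on $H^1\times H^1$, since $\vu\in H^1$ and traces of $H^1$ functions lie in $L^4(\partial\Omega)$. Integration by parts gives
\begin{equation}\label{coer}
b(\psi,\psi)=\io\Big(1+\frac\tau2\oS\Big)\psi^2+\tau^2\|\nabla\psi\|^2+\frac\tau2\ib|\vu\cdot\nu|\,\psi^2.
\end{equation}
As $\tau\oS\ge-\tau\lambda_3\ge-1$, the form is coercive, and the Lax-Milgram lemma provides $P$.

Next we claim that
\begin{equation}\label{h}
0\le h\le1+\tau\oS.
\end{equation}
Indeed, $h\ge\oP(1-\tau d(\bar n))\ge0$ by \eqref{tau}. Also,
\[
\oS-\oR=\bar n\oP(1-\oPhi)+d(\bar n)\oPhi\oP-\lambda_3(\oPhi-\oP)\ge-\lambda_3(1-\oP),
\]
whence $1+\tau\oS-h\ge(1-\tau\lambda_3)(1-\oP)\ge0$. On the other hand,
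\[
b(1,\psi)=\io(1+\tau\oS)\psi+\tau\ib(\vu\cdot\nu)^-\psi.
\]
By \eqref{h}, both $v=P$ and $v=1-P$ thus satisfy $b(v,\psi)\ge0$ for all $\psi\ge0$. Taking $\psi=v^-$ gives $b(v^-,v^-)\le0$, so $v\ge0$. Hence $0\le P\le1$. Finally, \eqref{coer} with $\psi=P$ yields
\[
\|P\|^2+\tau^2\|\nabla P\|^2\le\io\oP P+c\tau\le\frac12\|P\|^2+\frac12\|\oP\|^2+c\tau,
\]
which gives \eqref{enP}. Proposition~\ref{step} and Theorem~\ref{main} are proved. \qed

\section{A counterexample}\label{X}

We prove Theorem~\ref{counter}. The potential will be affine, with a very large slope, on each of a sequence of intervals. The initial datum will oscillate within these intervals on a sequence of small balls. Little energy can be released in a short time, so the oscillations persist long enough to make $\mu\nabla\Phi$ large. We take $\cB=0$, $\lambda_3=0$ and $P_0=0$. In this section $c,c',c''$ are positive absolute constants.

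\subsection{Potential and initial datum}

Let $\ep_1=1/16$, $\ep_{k+1}=\ep_k^9$ and $I_k=[1-4\ep_k,1-2\ep_k]$. Fix disjoint balls $B(y_k,\rho_k)\subset\Omega$. For radii $r_k\le\rho_k$ to be chosen, put $B_k=B(y_k,r_k)$ and
\[
M_k=\frac{\ep_k}{r_k^3},\qquad \ell_k^2=\frac{r_k^3}{\ep_{k+1}},\qquad t_k=\frac{\ep_k^4\,\ell_k^2\,r_k^3}{\ep_{k+1}}.
\]
Let $\beta(\sigma)=\log(2\sigma)$ on $(0,\frac12]$ and $\beta=M_k$ on $I_k$, with linear interpolation in the gaps. Set $\cC(\sigma)=\int_{1/2}^\sigma\beta$ on $[0,1]$. For each $k$, fix $\tilde\chi_k\in C_c^\infty(B(0,1);[0,1])$ equal to $1$ on $B(0,1-\ep_{k+1})$, and put $\chi_k(x)=\tilde\chi_k((x-y_k)/r_k)$. Define
\[
\Phi_0=\frac12+\sum_k\chi_k\Big(\frac12-3\ep_k+\ep_k\sin\frac{x_1}{\ell_k}\Big).
\]
Let $U_k=B_1\cup\dots\cup B_{k-1}$. Let $\xi_k=-\Delta\Phi_0+\beta(\Phi_0)$ in $U_k$ and $\xi_k=0$ elsewhere. This function is Lipschitz with compact support in $\Omega$, and it depends only on $r_1,\dots,r_{k-1}$.

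As $r_k\to0$, the product $M_k\sqrt{t_k}$ stays constant, while $\|\nabla\chi_k\|^2$ is proportional to $r_k$. We can therefore choose the $r_k$ successively so small that $M_k\ge M_{k-1}+1$ (with $M_0=0$), $t_k\le T$, $\ell_k\le r_k$, and
\begin{equation}\label{small}
\|\nabla\chi_k\|^2+\sqrt{t_k}\,\big(M_k\|\nabla\chi_k\|+\|\nabla\xi_k\|\big)\le\ep_{k+1}.
\end{equation}
Then $\cC$ satisfies the hypotheses of Subsection~\ref{ass}. So does $\Phi_0$, because it equals $\frac12$ outside the balls and
\begin{equation}\label{balls}
\int_{B_k}|\nabla\Phi_0|^2\le c\,\ep_{k+1},\qquad \int_{B_k}\cC(\Phi_0)\le M_k|B_k|\le c\,\ep_k.
\end{equation}

\subsection{Persistence of the oscillations}

Consider any weak solution. Test \eqref{wf2} with $e^{-t}\omega(t)$, where $\omega\ge0$ is nonincreasing. Since $R\le P$, we get $\int_{\Omega_T}Pe^{-t}\omega'\ge0$. Hence $P=0$ and $S_T=0$. By \eqref{wf1}, $\Phi(0)=\Phi_0$ and $\partial_t\Phi=\Div(\nabla\mu-\Phi\vu)\in L^2(0,T;H^{-1})$. The field $\vu$ is divergence-free and $\vu+\Phi\nabla\mu\in\nabla H^1_0$. So Lemma~\ref{chain} gives
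\[
\frac{d}{dt}E(\Phi)=-\|\nabla\mu\|^2-\|\vu\|^2\le-\frac12\|\partial_t\Phi\|_{-1}^2.
\]
With $v=\Phi(t)-\Phi_0$, it follows that
\begin{equation}\label{dis}
E(\Phi(t))+\frac{\|v\|_{-1}^2}{2t}\le E(\Phi_0)\le c.
\end{equation}

Fix $k$ and $0<t\le t_k$, and drop the index $k$ from $\ep$, $r$, $\ell$, $M$, $\chi$. By \eqref{dis}, $\|v\|_{-1}\le c\sqrt{t_k}$. We bound the change of energy from below in three regions. On $U_k$ it is at least $\io\xi_kv\ge-c\,\ep_{k+1}$, by convexity and \eqref{small}. Outside $U_k\cup B_k$ it is at least $-c\,\ep_{k+1}$, by \eqref{balls} and $\cC\ge0$.

For $B_k$, let $W\ge0$ be the difference between $\cC$ and the affine function that agrees with it on $I_k$. From $\cC(\Phi)\ge\chi\,\cC(\Phi)$ we get
\[
\cC(\Phi)-\cC(\Phi_0)\ge\chi W(\Phi)+M\chi v-\big[(1-\chi)\cC(\Phi_0)+\chi W(\Phi_0)\big].
\]
On $B_k$ the bracket is at most $M$, and it vanishes outside a shell of volume at most $c\,\ep_{k+1}r^3$. Moreover $|\io M\chi v|\le c\,\ep_{k+1}$ by \eqref{small}. Inserting all these bounds and the first estimate of \eqref{balls} in \eqref{dis}, we obtain
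\begin{equation}\label{pers}
\int_{B_k}\big(|\nabla\Phi|^2+\chi W(\Phi)\big)\le c\,\ep_{k+1},\qquad \|v\|_{-1}^2\le c\,t_k\ep_{k+1}=c\,\ep^4\ell^2r^3.
\end{equation}

\subsection{Lower bound for $\mu\nabla\Phi$}

Fix $\eta\in C_c^\infty(B(0,\frac34);[0,1])$ equal to $1$ on $B(0,\frac12)$, and put
\[
\zeta(x)=\ell\,\eta\Big(\frac{x-y_k}r\Big)\cos\frac{x_1}\ell.
\]
Then $\chi=1$ on the support of $\zeta$. Since $\ell\le r$, we have $|\zeta|\le\ell$, $|\nabla\zeta|\le c$, $|\nabla^2\zeta|\le c/\ell$, and $\io\zeta\,\partial_1\Phi_0\ge c'\ep r^3$. By \eqref{pers},
\[
\Big|\io\zeta\,\partial_1v\Big|\le\|v\|_{-1}\|\nabla\partial_1\zeta\|\le c\,\ep^2r^3.
\]
For a.e.\ $t$, the equation $\mu=-\Delta\Phi+M+W'(\Phi)$ gives
\[
\mu\,\partial_1\Phi=M\partial_1\Phi+\partial_1\Big(W(\Phi)+\frac12|\nabla\Phi|^2\Big)-\Div(\partial_1\Phi\,\nabla\Phi).
\]
(The chain rule for $W(\Phi)$ follows by truncating $W'$, as $W'(\Phi)\in L^2$.) Testing with $\zeta$ and using \eqref{pers}, we find, for all large $k$ and a.e.\ $t\le t_k$,
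\[
c\,\ell r^{3/2}\|\mu\nabla\Phi\|\ge\io\zeta\mu\,\partial_1\Phi\ge Mr^3(c'\ep-c\,\ep^2)-c\,\ep^9\ge\frac{c'}2\,\ep^2.
\]
Therefore
\[
\int_0^T\|\mu\nabla\Phi\|^2\ge c''\,\frac{t_k\,\ep_k^4}{\ell_k^2\,r_k^3}=\frac{c''}{\ep_k}\to\infty\qquad\text{as }k\to\infty.
\]
Since $\vu$ is square integrable on $\Omega_T$, the field $\nabla\Pi=\mu\nabla\Phi-\vu$ is not. \qed

\begin{thebibliography}{99}

\bibitem{aw} H.~Abels, M.~Wilke, Convergence to equilibrium for the Cahn-Hilliard equation with a logarithmic free energy, {\em Nonlinear Anal.} {\bf 67} (2007), 3176--3193.

\bibitem{brezis} H.~Brezis, {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{cjn} T.~Chang, B.J.~Jin, A.~Novotn\'y, Compressible Navier-Stokes system with general inflow-outflow boundary data, {\em SIAM J. Math. Anal.} {\bf 51} (2019), 1238--1278.

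\bibitem{cwsl} Y.~Chen, S.M.~Wise, V.B.~Shenoy, J.S.~Lowengrub, A stable scheme for a nonlinear, multiphase tumor growth model with an elastic membrane, {\em Int. J. Numer. Methods Biomed. Eng.} {\bf 30} (2014), 726--754.

\bibitem{dfrss} M.~Dai, E.~Feireisl, E.~Rocca, G.~Schimperna, M.E.~Schonbek, Analysis of a diffuse interface model of multispecies tumor growth, {\em Nonlinearity} {\bf 30} (2017), 1639--1658. Our statements about this paper refer to arXiv:1507.07683.

\bibitem{flrs} S.~Frigeri, K.F.~Lam, E.~Rocca, G.~Schimperna, On a multi-species Cahn-Hilliard-Darcy tumor growth model with singular potentials, {\em Commun. Math. Sci.} {\bf 16} (2018), 821--856.

\bibitem{gk} H.~Garcke, P.~Knopf, Weak solutions of the Cahn-Hilliard system with dynamic boundary conditions: a gradient flow approach, arXiv:1810.09817.

\bibitem{gl} H.~Garcke, K.F.~Lam, On a Cahn-Hilliard-Darcy system for tumour growth with solution dependent source terms, arXiv:1611.00234.

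\bibitem{ggw} A.~Giorgini, M.~Grasselli, H.~Wu, The Cahn-Hilliard-Hele-Shaw system with singular potential, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 1079--1118.

\bibitem{gopw} M.~Grasselli, B.~Ouyang, A.~Poiatti, H.~Wu, The Cahn-Hilliard-Darcy-Forchheimer system with surfactant: existence and long-time behavior of global weak solutions, arXiv:2603.22172.

\bibitem{hww} D.~Han, X.~Wang, H.~Wu, Existence and uniqueness of global weak solutions to a Cahn-Hilliard-Stokes-Darcy system for two phase incompressible flows in karstic geometry, arXiv:1405.5415.

\bibitem{ks} P.~Knopf, A.~Signori, Existence of weak solutions to multiphase Cahn-Hilliard-Darcy and Cahn-Hilliard-Brinkman models for stratified tumor growth with chemotaxis and general source terms, arXiv:2105.09068.

\bibitem{sch} G.~Schimperna, On the Cahn-Hilliard-Darcy system with mass source and strongly separating potential, arXiv:2202.11446.

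\bibitem{wise} S.M.~Wise, Unconditionally stable finite difference, nonlinear multigrid simulation of the Cahn-Hilliard-Hele-Shaw system of equations, {\em J. Sci. Comput.} {\bf 44} (2010), 38--68.

\bibitem{wlfc} S.M.~Wise, J.S.~Lowengrub, H.B.~Frieboes, V.~Cristini, Three-dimensional multispecies nonlinear tumor growth I: model and numerical method, {\em J. Theoret. Biol.} {\bf 253} (2008), 524--543.

\end{thebibliography}

\end{document}
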